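\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oPhi}{\overline{\Phi}}

\begin{document}
\title{An elementary proof of the Minkowski tensor\\ mean value formulas for Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"orrmann, Hug, Klatt and Mecke expressed the expected Minkowski tensors of a stationary Boolean model in a convex window through mixed tensors of the window and the grains. Their proof rests on the iterated translative integral formula for support measures. We prove their formulas for all dimensions, ranks and convex grains without that result. Integration over the translates of a grain is treated as a linear operator on additive functionals. This operator is a polynomial in the dilation factor of the grain, and the coefficients that matter are found by letting the factor tend to infinity and to zero. It follows that the operator is a scalar plus a nilpotent operator, and the mean value formulas are obtained by expanding an exponential. The argument also gives a finite mean value formula for every continuous valuation, with no invariance assumption.
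\end{abstract}

\section{Introduction}

Boolean models, whose general theory goes back to Matheron \cite{Matheron}, describe random structures formed by independently placed, overlapping particles. Take a stationary Poisson process $\{\xi_i\}$ of intensity $\gamma>0$ in $\R^n$ and, independently of it, independent random convex bodies $K_i$ with a common law $\Q$ satisfying \eqref{int} below. The associated Boolean model is
\[
Z:=\bigcup_{i=1}^\infty (K_i+\xi_i).
\]
Usually one sees only the part of $Z$ in a convex window $W$, and so one wants to express mean values of $Z\cap W$ in terms of $\gamma$ and $\Q$. For the intrinsic volumes this was done by Miles \cite{Miles} and Davy \cite{Davy} in the isotropic case, and by Weil \cite{Weil90} in general. Preferred directions, which the intrinsic volumes do not register, are recorded by the Minkowski tensors
\begin{equation}\label{tensors}
\Phi_j^{r,s}(K):=\frac{1}{r!s!}\frac{\omega_{n-j}}{\omega_{n-j+s}}\int x^ru^s\,\Lambda_j(K;d(x,u)),
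\qquad
\Phi_n^{r,0}(K):=\frac1{r!}\int_K x^r\,dx,
\end{equation}
where $r,s\in\N_0$, $0\le j\le n-1$, and $\Lambda_j$ is the $j$th support measure. The main result of H\"orrmann, Hug, Klatt and Mecke \cite[Thms.~5.2 and 5.4]{HHKM} is a formula for all the expectations $\E[\Phi_j^{r,s}(Z\cap W)]$.

Their proof expands the expectation into a series of translative integrals. It evaluates each integral by the iterated translative formula for support measures (see \cite{Hug,HugRataj}) and then regroups the resulting multiple series. Hug, Last and Weil \cite{HLW} carry out the regrouping for all functionals that obey a suitable translative formula; for Minkowski tensors they verify this hypothesis by the same result on support measures. The most elementary route to such translative formulas that we know of is the one in \cite[Sects.~5.2 and 6.4]{SW}, \cite{Weil17} and \cite{SchulteWeil}. It describes the faces and normal cones of intersections of polytopes in general position, integrates over each tuple of faces by means of subspace determinants, and passes to the limit.

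The proof given here needs none of this geometry of intersections, and no mixed measures. For a convex body $K$, consider the operator
\begin{equation}\label{TK}
(T_K\varphi)(A):=\int_{\R^n}\varphi(A\cap(K+x))\,dx
\end{equation}
on additive functionals $\varphi$. Then $T_{tK}$ is a polynomial in $t$. The limit $t\to\infty$ shows that its coefficient of degree $n$ is the scalar $V_n(K)$, and the limit $t\to0$ shows how its coefficients of degree at most $j$ act on $\Phi_j^{r,s}$. Both limits involve a single grain. The mean value formulas then follow from
\[
\E[\varphi(Z\cap W)]=\varphi(W)-(\e^{-\oT}\varphi)(W),\qquad \oT:=\gamma\int T_K\,\Q(dK),
\]
by taking the scalar part out of the exponential. All these steps are proved below.

Several ingredients are borrowed. The last identity is the series of Weil and Wieacker \cite{WW}, \cite[Thm.~9.1.2]{SW} in operator notation. The idea of viewing an integral like \eqref{TK} as a valuation of the moving body is Hadwiger's \cite{Hadwiger}; see \cite{Schneider03} for a translative counterpart for simple valuations. Polynomiality of translation invariant valuations under dilation is a theorem of McMullen \cite{McMullen}. We reprove what we need of it by the covering of a simplex that Sam \cite{Sam} used for Ehrhart's theorem. Integrability of the coefficients is obtained by interpolation, as in \cite{HLW}. Finally, in the smooth setting $T_K$ is multiplication by $V_n(\,\cdot-K)$ with respect to Alesker's product \cite{Alesker,Fu}, and the nilpotency found below parallels the grading of that product. We use no result from that theory.

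The paper is arranged in the following way. Section \ref{prel} fixes the notation. In Section \ref{transl} we study the operators $T_K$ and obtain the mixed Minkowski tensors from them, and in Section \ref{dens} we average over the grains. Section \ref{main} contains a formula for general additive functionals (Theorem \ref{general}) and the formulas of \cite{HHKM} (Theorem \ref{mainthm}). The mechanism is already visible in the following planar case of the latter, whose notation is explained in the next three sections.

\begin{cor}
For $n=2$, $W\in\cK$ and $r,s\in\N_0$,
\begin{align*}
\E[\Phi_0^{r,s}(Z\cap W)]&=\Phi_0^{r,s}(W)\big(1-\e^{-\oV_2(X)}\big)+\e^{-\oV_2(X)}\Big[{}^0\oPhi^{\,r,s}_{1,1}(W,X)\\
&\qquad+q_s\,\Phi_2^{r,0}(W)\Big(\oV_0(X)-\frac12\,{}^0\oV_{1,1}(X,X)\Big)\Big].
\end{align*}
\end{cor}

Here $\oT=\oT_0+\oT_1+\oV_2(X)\,\Id$, and the square bracket is $(\oT_1+\oT_0-\frac12\oT_1\oT_1)\Phi_0^{r,s}(W)$. All other products of $\oT_0$ and $\oT_1$ vanish.

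\section{Preliminaries}\label{prel}

We write $\cK$ for the set of convex bodies (nonempty compact convex sets) in $\R^n$ and $\cR$ for the set of their finite unions, including $\emptyset$. The unit ball is $B^n$, the intrinsic volumes are $V_0,\ldots,V_n$, and $W-K:=W+(-K)$. Further, $\omega_k$ is the surface area of $S^{k-1}$ and $Q$ is the metric tensor. Products of tensors are symmetric products. Integrals, limits, estimates and operators are applied to tensors coordinatewise. By $c_W$ we denote constants depending only on $W,n,j,r,s$.

A functional $\varphi:\cR\to\R$ is additive if $\varphi(\emptyset)=0$ and $\varphi(A\cup B)+\varphi(A\cap B)=\varphi(A)+\varphi(B)$. It then obeys the inclusion--exclusion formula and is determined by its values on $\cK$. Let $\cV$ be the vector space of additive functionals $\varphi$ that are Borel measurable on $\cK$, satisfy
\[
\|\varphi\|_W:=\sup\{|\varphi(M)|:M\in\cK,\ M\subset W\}<\infty\qquad(W\in\cK),
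\]
and are continuous from above. The last condition means that $\varphi(M_i)\to\varphi(\bigcap_iM_i)$ for every decreasing sequence $(M_i)$ in $\cK$. Every additive functional that is continuous on $\cK$ belongs to $\cV$.

We use only the following textbook properties of support measures \cite[Chap.~4]{Schneider}, \cite[Chap.~14]{SW}. The measure $\Lambda_j(K;\cdot)$ is concentrated on $K\times S^{n-1}$, and its total mass $V_j(K)$ is increasing in $K$. It is weakly continuous in $K$ and extends additively to $\cR$. For $t>0$, the measure $\Lambda_j(tK+z;\cdot)$ is $t^j$ times the image of $\Lambda_j(K;\cdot)$ under $(x,u)\mapsto(tx+z,u)$. Finally, $\Lambda_0(K;\R^n\times\cdot)$ is the uniform distribution on $S^{n-1}$.

Consequently, the coordinates of the tensors \eqref{tensors} lie in $\cV$, and $\Phi_j^{r,s}$ is homogeneous of degree $j+r$. For $j\le n-1$ and convex bodies $K$ and $M\subset W$ we also have
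\begin{equation}\label{small}
|\Phi_j^{r,s}(M)|\le c_WV_j(M),\qquad
\lim_{t\downarrow0}t^{-j}\Phi_j^{r,s}(tK+z)=\frac{z^r}{r!}\,\Phi_j^{0,s}(K).
\end{equation}
Moreover,
\begin{equation}\label{qs}
\Phi_0^{0,s}=q_sV_0,\qquad q_s:=\mathbf 1\{s\in2\N_0\}\frac{2}{s!\,\omega_{s+1}}\,Q^{s/2}.
\end{equation}
Indeed, since $\int_0^\infty t^{k-1}\e^{-\pi t^2}dt=1/\omega_k$, polar coordinates give, for a unit vector $a$,
\[
s!\,\Phi_0^{0,s}(K)(a,\ldots,a)=\int_{\R^n}\langle x,a\rangle^s\e^{-\pi\|x\|^2}dx=\int_\R t^s\e^{-\pi t^2}dt=s!\,q_s(a,\ldots,a).
\]

The grain distribution $\Q$ is concentrated on the convex bodies with circumcenter $0$, all of which contain $0$. It satisfies
\begin{equation}\label{int}
\int V_n(K+B^n)\,\Q(dK)<\infty .
\end{equation}
The translated grains form a Poisson process $X$ on $\cK$ with union set $Z$ and intensity measure $\Theta=\gamma\iint\mathbf 1\{K+x\in\cdot\}\,dx\,\Q(dK)$. Under \eqref{int}, the number of particles meeting a given convex body is Poisson distributed with finite mean. If $f$ is symmetric and $\Theta^k$-integrable, then the sum of $f$ over the $k$-element subsets of $X$ has expectation $\frac1{k!}\int f\,d\Theta^k$; see \cite[Cor.~3.2.4]{SW}.

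\section{Translative Integral Operators}\label{transl}

For $K\in\cK$ and $\varphi\in\cV$, define $T_K\varphi$ by \eqref{TK}. The integrands here and below are measurable, because intersection is a Borel operation on compact sets \cite[Chap.~12]{SW}. The functional $T_K\varphi$ is additive and measurable. Since $K+x$ meets $W$ only for $x\in W-K$,
\begin{equation}\label{bound}
\|T_K\varphi\|_W\le V_n(W-K)\,\|\varphi\|_W .
\end{equation}
If $M_i\downarrow M$ in $\cK$, then the sets $M_i\cap(K+x)$ decrease to $M\cap(K+x)$, and they are eventually empty if the limit is empty. By dominated convergence, $T_K\varphi(M)$ is therefore continuous from above in $M$, and likewise in $K$. In particular, $T_K$ maps $\cV$ into itself.

\begin{lemma}\label{poly}
For $K\in\cK$ there are linear operators $T_{K,0},\ldots,T_{K,n}$ on $\cV$ such that
\[
T_{tK}=\sum_{m=0}^nt^m\,T_{K,m}\quad(t>0),\qquad T_{K,n}=V_n(K)\,\Id .
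\]
\end{lemma}

\begin{proof}
Fix $\varphi\in\cV$ and $W\in\cK$. The functional $\psi(A):=\int\varphi(W\cap(A+x))\,dx$ on $\cR$ is additive, translation invariant and continuous from above.

Let $S$ be a simplex with vertices $p_0,\ldots,p_d$, where $d\le n$, and let $k\ge d+1$ be an integer. Each point of $kS$ has a unique representation $\sum\beta_ip_i$ with $\beta_i\ge0$ and $\sum\beta_i=k$. The $d+1$ subsets $\{\beta_i\ge1\}$ cover $kS$, and the intersection of those with $i\in I$ is $(k-|I|)S+\sum_{i\in I}p_i$. Inclusion--exclusion yields
\[
\sum_{i=0}^{d+1}(-1)^i\binom{d+1}{i}\psi((k-i)S)=0 .
\]
Thus $k\mapsto\psi(kS)$ is a polynomial of degree at most $n$ on $\N$. This property passes to polytopes by triangulation and inclusion--exclusion. It then passes to every $K\in\cK$, since $K$ is the intersection of a decreasing sequence of polytopes. Applying it to $K/q$ for all $q\in\N$, we see that $\psi(tK)$ agrees with a single polynomial at all rational $t>0$. We may assume $0\in K$, and then continuity from above extends this to all $t>0$.

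The coefficients of a polynomial of degree at most $n$ are fixed linear combinations of its values at $1,\ldots,n+1$. Hence the asserted expansion holds with
\begin{equation}\label{interp}
T_{K,m}:=\sum_{i=1}^{n+1}a_{mi}\,T_{iK},
\end{equation}
where the matrix $(a_{mi})$ depends only on $n$.

To find $T_{K,n}$, write
\[
t^{-n}\psi(tK)=\int_{\R^n}\varphi(W\cap t(K+y))\,dy .
\]
For $t\ge1$ the integrand is bounded by $\|\varphi\|_W$ and vanishes outside a fixed bounded set. For large $t$ it equals $\varphi(W)$ if $-y\in\operatorname{int}K$, and $0$ if $-y\notin K$. As $\partial K$ is a null set, the integral tends to $V_n(K)\varphi(W)$ for $t\to\infty$.
\end{proof}

Comparison of coefficients gives $T_{tK,m}=t^mT_{K,m}$. We put $T_\emptyset:=0$, and $T_{K,m}:=0$ if $m<0$ or $K=\emptyset$. For the rest of this section, $j\in\{0,\ldots,n-1\}$ and $r,s\in\N_0$.

\begin{lemma}\label{low}
For $K,W\in\cK$,
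\[
T_{K,m}\Phi_j^{r,s}(W)=0\quad(m<j),\qquad T_{K,j}\Phi_j^{r,s}(W)=\Phi_n^{r,0}(W)\,\Phi_j^{0,s}(K).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{poly},
\[
\sum_{m=0}^nt^{m-j}\,T_{K,m}\Phi_j^{r,s}(W)=\int_{\R^n}t^{-j}\Phi_j^{r,s}(W\cap(tK+z))\,dz .
\]
For $t\le1$ the integrand vanishes outside a fixed bounded set. By \eqref{small} it is bounded by $c_WV_j(K)$, and for $t\downarrow0$ it tends to $\frac{z^r}{r!}\Phi_j^{0,s}(K)$ if $z\in\operatorname{int}W$, and to $0$ if $z\notin W$. So the left side tends to $\Phi_n^{r,0}(W)\Phi_j^{0,s}(K)$, which proves both assertions.
\end{proof}

Products of the operators reduce to the case of one body.

\begin{lemma}\label{product}
Let $K_1,\ldots,K_k\in\cK$, $t_1,\ldots,t_k>0$ and
\[
M_y:=t_1K_1\cap(t_2K_2+y_2)\cap\ldots\cap(t_kK_k+y_k),\qquad y\in(\R^n)^{k-1}.
\]
Then, for every integer $m\le n$,
\begin{equation}\label{prod}
\sum_{\substack{m_1,\ldots,m_k=0\\ m_1+\ldots+m_k=(k-1)n+m}}^n t_1^{m_1}\cdots t_k^{m_k}\;T_{K_1,m_1}\cdots T_{K_k,m_k}=\int T_{M_y,m}\,dy,
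\end{equation}
where both sides are evaluated at $\varphi\in\cV$ and $W\in\cK$, and no integration occurs for $k=1$. In particular, $T_{K_1,m_1}\cdots T_{K_k,m_k}=0$ if $m_1+\ldots+m_k<(k-1)n$.
\end{lemma}

\begin{proof}
For $t>0$, the substitution $x_1=z$, $x_i=z+ty_i$ $(i\ge2)$ turns $\bigcap_i(tt_iK_i+x_i)$ into $tM_y+z$. Hence
\[
T_{tt_1K_1}\cdots T_{tt_kK_k}=t^{(k-1)n}\int T_{tM_y}\,dy .
\]
Expand both sides by Lemma \ref{poly} and compare the coefficients of $t^{(k-1)n+m}$. The integrals exist by \eqref{bound} and \eqref{interp}, since $M_y\subset t_1K_1$ and $M_y=\emptyset$ for large $\|y\|$. If $m<0$, the right side of \eqref{prod} is zero for all $t_1,\ldots,t_k$, and so is each coefficient on the left.
\end{proof}

For $k\in\N_0$ and $m_1,\ldots,m_k\in\{0,\ldots,n\}$, we define the \emph{mixed Minkowski tensor}
\begin{equation}\label{mixed}
{}^j\Phi^{r,s}_{m_0,\ldots,m_k}(K_0,\ldots,K_k):=T_{K_1,m_1}\cdots T_{K_k,m_k}\Phi_j^{r,s}(K_0),
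\end{equation}
where the first index is
\begin{equation}\label{m0}
m_0:=j+\sum_{i=1}^k(n-m_i).
\end{equation}
If $m_0\le n$, then all the indices lie in $\{j,\ldots,n\}$. For $r=s=0$ we write ${}^jV_{m_0,\ldots,m_k}$.

\begin{theorem}\label{mixedthm}
For $K_0,\ldots,K_k\in\cK$ and $t_0,\ldots,t_k>0$,
\begin{multline}\label{expansion}
\int_{(\R^n)^k}\Phi_j^{r,s}\big(t_0K_0\cap(t_1K_1+x_1)\cap\ldots\cap(t_kK_k+x_k)\big)\,d(x_1,\ldots,x_k)\\
=\sum_{m_1,\ldots,m_k=0}^nt_0^{m_0+r}t_1^{m_1}\cdots t_k^{m_k}\;{}^j\Phi^{r,s}_{m_0,\ldots,m_k}(K_0,\ldots,K_k).
\end{multline}
Furthermore,
\begin{itemize}
\item[\rm(i)] ${}^j\Phi^{r,s}_{m_0,\ldots,m_k}=0$ if $m_0>n$;
\item[\rm(ii)] ${}^j\Phi^{r,s}_{n,m_1,\ldots,m_k}(K_0,\ldots,K_k)=\Phi_n^{r,0}(K_0)\;{}^j\Phi^{0,s}_{m_1,\ldots,m_k}(K_1,\ldots,K_k)$;
\item[\rm(iii)] ${}^0\Phi^{0,s}_{m_0,\ldots,m_k}=q_s\;{}^0V_{m_0,\ldots,m_k}$.
\end{itemize}
\end{theorem}

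\begin{proof}
For $t_0=1$ the integral is $T_{t_1K_1}\cdots T_{t_kK_k}\Phi_j^{r,s}(K_0)$, and \eqref{expansion} follows from Lemma \ref{poly}. Both sides are homogeneous of degree $kn+j+r$ in $(t_0,\ldots,t_k)$, which gives the general case.

Now apply \eqref{prod} with $m=n+j-m_0$ to $\Phi_j^{r,s}$ at $K_0$, and use Lemma \ref{low} on the right side. If $m_0>n$, the right side is zero, which proves (i). If $m_0=n$, it equals $\Phi_n^{r,0}(K_0)\int\Phi_j^{0,s}(M_y)\,dy$. Expanding this integral by \eqref{expansion} and comparing coefficients, we get (ii). Assertion (iii) follows from \eqref{qs} and \eqref{mixed}.
\end{proof}

\begin{remark}
The tensors \eqref{mixed} with $m_0\le n$ are exactly the mixed Minkowski tensors of \cite{HHKM}. There the mixed support measures are introduced as the separately homogeneous terms of the translative integral of $\Lambda_j$, and the mixed tensors are their moments, normalized as in \eqref{tensors}. So they too are the coefficients of the polynomial \eqref{expansion}. This observation only matches the two definitions and is not used in any proof.
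\end{remark}

\section{Densities of the Particle Process}\label{dens}

A bar over a functional, with $X$ in some of its arguments, indicates that each of these arguments has been integrated with respect to $\gamma\Q$. Thus $\oV_n(X)=\gamma\int V_n\,d\Q$ and
\[
{}^j\oPhi^{\,r,s}_{m_0,\ldots,m_l}(W,X,\ldots,X)=\gamma^l\int{}^j\Phi^{r,s}_{m_0,\ldots,m_l}(W,K_1,\ldots,K_l)\,\Q^l(d(K_1,\ldots,K_l)).
\]
To see that these densities exist, choose $\varrho\ge n+1$ with $W\subset\varrho B^n$. If $0\in K$ and $1\le i\le n+1$, then $W-iK\subset\varrho(B^n-K)$. Hence \eqref{bound} and \eqref{interp} give
\begin{equation}\label{bound2}
\|T_{iK}\varphi\|_W,\ \|T_{K,m}\varphi\|_W\le c_WV_n(K+B^n)\,\|\varphi\|_W .
\end{equation}
The above integrand is therefore bounded by a constant times $\prod_iV_n(K_i+B^n)$, which is integrable by \eqref{int}. Theorem \ref{mixedthm}(ii), with $r=0$ and $V_n(K_0)=1$, shows that ${}^j\oPhi^{\,0,s}_{m_1,\ldots,m_l}(X,\ldots,X)$ exists as well.

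By \eqref{bound2} and dominated convergence, the averaged operators
\[
\oT:=\gamma\int T_K\,\Q(dK),\qquad \oT_m:=\gamma\int T_{K,m}\,\Q(dK)
\]
map $\cV$ into itself. Lemma \ref{poly} says that
\begin{equation}\label{split}
\oT=\oV_n(X)\,\Id+N,\qquad N:=\oT_0+\ldots+\oT_{n-1},
\end{equation}
and Fubini's theorem gives
\begin{equation}\label{powers}
N^l=\sum_{m_1,\ldots,m_l=0}^{n-1}\gamma^l\int T_{K_1,m_1}\cdots T_{K_l,m_l}\,\Q^l(d(K_1,\ldots,K_l)).
\end{equation}
For $l=n+1$ we have $m_1+\ldots+m_l\le n^2-1<(l-1)n$. So $N^{n+1}=0$ by Lemma \ref{product}.

\section{Mean Value and Density Formulas}\label{main}

Throughout this section, $Z$ is a stationary Boolean model in $\R^n$ with convex grains satisfying \eqref{int}. We begin with arbitrary functionals in $\cV$.

\begin{theorem}\label{general}
Let $\varphi\in\cV$ and $W\in\cK$. Then $\varphi(Z\cap W)$ is integrable and
\[
\E[\varphi(Z\cap W)]=\varphi(W)\big(1-\e^{-\oV_n(X)}\big)+\e^{-\oV_n(X)}\sum_{l=1}^n\frac{(-1)^{l-1}}{l!}\,N^l\varphi(W).
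\]
\end{theorem}

\begin{proof}
Let $C_1,\ldots,C_\nu$ be the particles of $X$ that meet $W$. By inclusion--exclusion,
\[
\varphi(W)-\varphi(Z\cap W)=\sum_{I\subset\{1,\ldots,\nu\}}(-1)^{|I|}\varphi\Big(W\cap\bigcap_{i\in I}C_i\Big).
\]
The absolute values of the terms add up to at most $2^\nu\|\varphi\|_W$, which is integrable because $\nu$ is Poisson distributed. The sum of the terms with $|I|=k$ has expectation
\[
\frac{(-1)^k}{k!}\int\varphi(W\cap L_1\cap\ldots\cap L_k)\,\Theta^k(d(L_1,\ldots,L_k))=\frac{(-1)^k}{k!}\,\oT^{\,k}\varphi(W).
\]
We sum over $k$ and use \eqref{split} and $N^{n+1}=0$ to obtain
\[
\varphi(W)-\E[\varphi(Z\cap W)]=(\e^{-\oT}\varphi)(W)=\e^{-\oV_n(X)}\sum_{l=0}^n\frac{(-1)^l}{l!}\,N^l\varphi(W).\qedhere
\]
\end{proof}

For Minkowski tensors this becomes the result of \cite[Thms.~5.2 and 5.4]{HHKM}.

\begin{theorem}[H\"orrmann, Hug, Klatt and Mecke]\label{mainthm}
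Let $W\in\cK$ and $r,s\in\N_0$. For $j=0,\ldots,n-1$,
\begin{align*}
&\E[\Phi_j^{r,s}(Z\cap W)]=\Phi_j^{r,s}(W)\big(1-\e^{-\oV_n(X)}\big)\\
&\quad+\e^{-\oV_n(X)}\sum_{m_0=j+1}^{n-1}\sum_{l=1}^{m_0-j}\frac{(-1)^{l-1}}{l!}
\sum_{\substack{m_1,\ldots,m_l=j\\ m_1+\ldots+m_l=ln+j-m_0}}^{n-1}{}^j\oPhi^{\,r,s}_{m_0,\ldots,m_l}(W,X,\ldots,X)\\
&\quad+\e^{-\oV_n(X)}\,\Phi_n^{r,0}(W)\sum_{l=1}^{n-j}\frac{(-1)^{l-1}}{l!}
\sum_{\substack{m_1,\ldots,m_l=j\\ m_1+\ldots+m_l=(l-1)n+j}}^{n-1}{}^j\oPhi^{\,0,s}_{m_1,\ldots,m_l}(X,\ldots,X).
\end{align*}
For $j=0$, the densities in the last line are
\[
{}^0\oPhi^{\,0,s}_{m_1,\ldots,m_l}(X,\ldots,X)=\mathbf 1\{s\in2\N_0\}\frac{2}{s!\,\omega_{s+1}}\,Q^{s/2}\;{}^0\oV_{m_1,\ldots,m_l}(X,\ldots,X).
\]
Moreover, $\E[\Phi_n^{r,0}(Z\cap W)]=\Phi_n^{r,0}(W)\big(1-\e^{-\oV_n(X)}\big)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{general} to $\Phi_j^{r,s}$. By \eqref{powers} and \eqref{mixed},
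\[
N^l\Phi_j^{r,s}(W)=\sum_{m_1,\ldots,m_l=0}^{n-1}{}^j\oPhi^{\,r,s}_{m_0,\ldots,m_l}(W,X,\ldots,X),
\]
and $l\le m_0-j$ in each term by \eqref{m0}. The terms with $m_0>n$ vanish by Theorem \ref{mixedthm}(i), and in the others all indices are at least $j$. The terms with $m_0<n$ form the second line of the assertion. Those with $m_0=n$ form the third line, by Theorem \ref{mixedthm}(ii). The statement for $j=0$ follows from Theorem \ref{mixedthm}(iii).

Finally, $T_K\Phi_n^{r,0}=V_n(K)\Phi_n^{r,0}$ by Fubini's theorem. Hence $N\Phi_n^{r,0}=0$, and Theorem \ref{general} gives the last formula.
\end{proof}

The density formulas of \cite{HHKM} follow at once.

\begin{cor}
Let $j\in\{0,\ldots,n-1\}$, $s\in\N_0$ and $W\in\cK$ with $V_n(W)>0$. Then the density $\oPhi_j^{\,0,s}(Z):=\lim_{\varrho\to\infty}\E[\Phi_j^{0,s}(Z\cap\varrho W)]/V_n(\varrho W)$ exists, and
\[
\oPhi_j^{\,0,s}(Z)=\e^{-\oV_n(X)}\sum_{l=1}^{n-j}\frac{(-1)^{l-1}}{l!}
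\sum_{\substack{m_1,\ldots,m_l=j\\ m_1+\ldots+m_l=(l-1)n+j}}^{n-1}{}^j\oPhi^{\,0,s}_{m_1,\ldots,m_l}(X,\ldots,X).
\]
\end{cor}

\begin{proof}
Take $r=0$ in Theorem \ref{mainthm}. By \eqref{expansion}, each term in the first two lines of the right side is homogeneous in $W$ of some degree less than $n$.
\end{proof}

\begin{remark}
Every continuous valuation on $\cK$ extends additively to $\cR$ by Groemer's theorem \cite[Thm.~14.4.2]{SW}, and so belongs to $\cV$. Theorem \ref{general} therefore holds for all continuous valuations. The corresponding formulas in \cite{Weil17} assume translation invariance, and those in \cite{HLW} assume a translative formula. In the other direction, our argument does not provide the local theory of mixed support measures, which is of independent interest but is not needed for Theorem \ref{mainthm}.
\end{remark}

\end{document}
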